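\documentclass[12pt,a4paper,leqno]{article}

\usepackage[centertags]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection\alph{subsection}}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\Ex}{\mathbb E\,}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}

\begin{document}

\title{Linear response for splittable processes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsirelson's linear response theorem yields moderate deviations for
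splittable random processes. We prove it in about two pages, by one
chain of H\"older inequalities that gives the upper and the lower bound
together. An example shows that the logarithm in its statement is
needed.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Splittability, and the theorem stated}\label{sect1}

As in Tsirelson's paper \cite{I}, a \emph{process} $X$ is a family of
random variables, written $\int_\alpha^\beta X_t\,\D t$ for
$\alpha<\beta$, that is additive over adjacent intervals. No values
$X_t$ need exist. The distribution of a process and the independence of
two processes refer to these variables. The process is
\emph{stationary} if time shifts preserve its distribution, and
\emph{centered} if all these variables are integrable with mean zero.
We write
\[
I_r=\int_0^r X_t\,\D t\quad\text{for } r>0\,,\qquad I_0=0\,.
\]

\begin{definition}[{\cite[Def.~1.4]{I}}]\label{def}
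A centered stationary process $X$ is \emph{splittable} if it has the
following two properties.\footnote{In \cite{I} the distribution of
$I_r$ is also required to be measurable in $r$. We do not use this.}

(a) $\Ex\exp\eps|I_{r_0}|<\infty$ for some $r_0,\eps>0$.

(b) Some probability space carries processes $X^0,X^-,X^+$, each
distributed as $X$, with $X^-$ independent of $X^+$, such that for some
$c>0$ and all $a,b>0$,
\[
\Ex\exp c\biggl(\,\biggl|\int_{-a}^0 (X^-_t-X^0_t)\,\D t\biggr|
+\biggl|\int_0^b (X^+_t-X^0_t)\,\D t\biggr|\,\biggr)\le2\,.
\]
\end{definition}

Here is the main result of \cite{I}, with its two corollaries.

\begin{theorem}[\emph{linear response}]\label{main}
If $X$ is splittable, then there is $\si\in[0,\infty)$ such that
\[
\frac1{r\la^2}\log\Ex\exp\la I_r\to\frac{\si^2}2
\qquad\text{as } r\to\infty,\ \la\log r\to0\,.
\]
\end{theorem}

In full: given $\eta>0$, one can find $R>1$ and $\gamma>0$ such that
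the two sides differ by at most $\eta$ whenever $r\ge R$ and
$0<|\la|\log r\le\gamma$.

\begin{corollary}[\emph{moderate deviations}]\label{mdp}
If $\si>0$, then
\[
\frac1{x^2}\log\mathbb P\bigl(I_r\ge x\si\sqrt r\,\bigr)\to-\frac12
\qquad\text{as } r,x\to\infty,\ \frac{(x\log r)^2}r\to0\,.
\]
\end{corollary}

\begin{corollary}\label{clt}
As $r\to\infty$, $I_r/\sqrt r$ tends to $N(0,\si^2)$ in distribution.
\end{corollary}

Tsirelson proved Theorem \ref{main} for a narrower class of processes
in \cite{T08}, as stated in \cite{I}, and for random fields in
\cite{III}. These proofs develop the upper and the lower bound
separately. Each bound is made of two chains of H\"older inequalities,
one for short intervals and one for long intervals, joined at a length
that depends on $\la$.

We keep his idea of a chain and make three changes. First, we work
throughout with $u=1/\la$. A H\"older step then only shifts $u$, and
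the two bounds become one symmetric statement. Second, we \emph{add}
the shift suitable for short intervals to the shift suitable for long
ones, see \eqref{choice}. One chain then covers all lengths, and there
are no cases. Third, we compare every $r$ with one fixed block length.
Thus Taylor's formula is needed for one random variable at a time,
without uniform third-order estimates or a separate study of the
variance. (The explicit error bounds obtained along the way in
\cite[Sect.~3a]{I} are neither needed nor reproduced.)

Several ingredients are borrowed, and are proved again below. Lemmas
\ref{general}(b) and \ref{onecut} are \cite[2a8--2a10]{I} in other
notation, and our bound for a short remainder follows
\cite[Prop.~2d2]{I}. Shifts of $1/\la$ are used for long intervals in
\cite[Sect.~3]{II} and \cite[Sect.~2]{III}. The final comparison of
upper and lower limits resembles the proof of Fekete's lemma; for
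dyadic lengths it appears in \cite[Sect.~1]{T08}. The choice
\eqref{choice} is akin to a lemma of Merlev\`ede, Peligrad and Rio
\cite{MPR}, by which both parameters of a Bernstein-type bound add up
over dependent summands.

In \cite[Sect.~1]{II} Tsirelson asks whether the logarithmic
restriction on $\la$ is real or is caused by the method. Section
\ref{sect4}, which is not needed for the proof, shows that in dimension
one it is real.

\section{A single chain}\label{sect2}

\subsection{General facts}

For a random variable $Y$ of mean zero and $u>0$ we put
\[
\Phi_Y(u)=u\log\Ex\exp\frac Yu\,.
\]
By Jensen's inequality, $\Phi_Y(u)\in[0,\infty]$. Infinite values are
allowed; we never subtract them.

\begin{lemma}\label{general}
Let $Y,Z$ be random variables of mean zero.

(a) $\Phi_{Y+Z}(u+v)\le\Phi_Y(u)+\Phi_Z(v)$ for all $u,v>0$. In
particular (take $Z=0$), $\Phi_Y$ is nonincreasing.

(b) If $\Ex\exp|Z|\le2$, then $\Phi_Z(v)\le1/v$ for all $v\ge1$.

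(c) If $\Ex\exp\eps|Y|<\infty$ for some $\eps>0$, then
$u\,\Phi_Y(u)\to\frac12\Ex Y^2$ as $u\to\infty$.
\end{lemma}

\begin{proof}
(a) This is H\"older's inequality,
\[
\Ex\E^{(Y+Z)/(u+v)}\le
\bigl(\Ex\E^{Y/u}\bigr)^{u/(u+v)}\bigl(\Ex\E^{Z/v}\bigr)^{v/(u+v)}\,.
\]

(b) Comparing power series, $\E^{z/v}\le1+z/v+v^{-2}(\E^{|z|}-1)$ for
$z\in\R$ and $v\ge1$. Hence $\Ex\E^{Z/v}\le1+v^{-2}\le\exp v^{-2}$.

(c) By dominated convergence,
$\Ex\E^{Y/u}=1+\frac12u^{-2}\,\Ex Y^2+o(u^{-2})$.
\end{proof}

\subsection{One cut, then all cuts}

Let $X$ be splittable. Theorem \ref{main} for $cX$ implies it for $X$,
so we assume $c=1$ in Definition \ref{def}(b). We put
$f_r=\Phi_{I_r}$; in particular, $f_0=0$.

\begin{lemma}\label{onecut}
For all $a,b,u>0$ and $v\ge1$,
\begin{align*}
f_{a+b}(u+v)&\le(f_a+f_b)(u)+1/v\,,\\
(f_a+f_b)(u+v)&\le f_{a+b}(u)+1/v\,.
\end{align*}
\end{lemma}

\begin{proof}
Let $W=\int_{-a}^bX^0_t\,\D t$ and
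$Y=\int_{-a}^0X^-_t\,\D t+\int_0^bX^+_t\,\D t$. By stationarity and
independence, $\Phi_W=f_{a+b}$ and $\Phi_Y=f_a+f_b$. The difference
$Z=W-Y$ has mean zero, and $\Ex\exp|Z|\le2$ by Definition \ref{def}(b).
Apply Lemma \ref{general}(a,b) to $W=Y+Z$ and to $Y=W+(-Z)$.
\end{proof}

\begin{proposition}\label{chain}
Let $r\ge s>0$. Write $r=Ns+\rho$ with $N$ an integer and $0\le\rho<s$,
and put
\[
g=Nf_s+f_\rho\,,\qquad n=\lceil\log_2(r/s)\rceil\,.
\]
Then for all $u,w>0$,
\[
f_r(u+n+4w)\le g(u)+\frac{4r}{sw}\,,\qquad
g(u+n+4w)\le f_r(u)+\frac{4r}{sw}\,.
\]
\end{proposition}

\begin{proof}
For $k=0,\dots,n$, cut $[0,r]$ at the multiples of $2^ks$ that lie in
$(0,r)$. Call the resulting intervals the pieces of level $k$, and let
$g_k=\sum_Jf_{|J|}$, where $J$ runs over these pieces and $|J|$ is the
length. Then $g_0=g$ and $g_n=f_r$.

Each piece of level $k+1$ is the union of two pieces of level $k$,
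except that the last piece may stay unchanged. Each union removes one
cut of level $k$, so there are at most $2^{-k}r/s$ unions. We apply
Lemma \ref{onecut} to each union, with $v$ equal to
\begin{equation}\label{choice}
v_k=1+2^{-k/2}w\,,
\end{equation}
and use monotonicity for the unchanged piece, if there is one. The
first term of \eqref{choice} ensures $v_k\ge1$. The second term ensures
that the errors $1/v_k$ add up to at most $e_k=2^{-k/2}r/(sw)$. Thus,
for all $u>0$ and $0\le k<n$,
\[
g_{k+1}(u+v_k)\le g_k(u)+e_k\,,\qquad
g_k(u+v_k)\le g_{k+1}(u)+e_k\,.
\]
Iterating the first inequality from level $0$ up to level $n$, and the
second from level $n$ down to level $0$, we get
\[
g_n\Bigl(u+\sum_{k<n}v_k\Bigr)\le g_0(u)+\sum_{k<n}e_k\,,\qquad
g_0\Bigl(u+\sum_{k<n}v_k\Bigr)\le g_n(u)+\sum_{k<n}e_k\,.
\]
Since $\sum_{k\ge0}2^{-k/2}<4$, we have $\sum v_k\le n+4w$ and
$\sum e_k\le4r/(sw)$. The claim follows, because $g_0$ and $g_n$ are
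nonincreasing.
\end{proof}

\section{Passing to the limit}\label{sect3}

\begin{proof}[Proof of Theorem \ref{main}]
First let $\la>0$, and put $u=1/\la$. The expression in the theorem is
$\frac urf_r(u)$, and the limit is taken as
\begin{equation}\label{regime}
r\to\infty\,,\qquad\frac{\log r}u\to0\,.
\end{equation}
Let $L^-,L^+\in[0,\infty]$ be its lower and upper limits under
\eqref{regime}. With $r_0,\eps$ from Definition \ref{def}(a), fix an
integer $m$ such that $s=mr_0>16$, and put
\[
\de=\frac4{\sqrt s}<1\,,\qquad\kappa_s=\frac{\Ex I_s^2}{2s}\,.
\]

Consider the function $g=Nf_s+f_\rho$ of Proposition \ref{chain}. By
convexity and stationarity,
$\Ex\exp(\eps|I_s|/m)\le\Ex\exp\eps|I_{r_0}|<\infty$. So $\kappa_s$ is
finite, and $uf_s(u)\to s\kappa_s$ as $u\to\infty$ by Lemma
\ref{general}(c). For $0<\rho<s$ and $u\ge2$, the second inequality of
Lemma \ref{onecut} gives
\[
0\le f_\rho(u)\le(f_\rho+f_{s-\rho})(u)\le f_s(u/2)+2/u\,,
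\]
so $uf_\rho(u)$ stays bounded as $u\to\infty$, uniformly in $\rho$.
Since $N/r\to1/s$,
\begin{equation}\label{blocks}
\frac ur\,g(u)\to\kappa_s\qquad\text{as } r,u\to\infty\,,
\end{equation}
whatever the relation between $r$ and $u$.

Now take $w=u/\sqrt s$ in Proposition \ref{chain}. The error
$4r/(sw)$ equals $\de r/u$. The shift $V=n+4w$ equals $(\de+o(1))u$
under \eqref{regime}, because $n=O(\log r)$. In particular, $u-V>0$
eventually. The first inequality of the proposition at the point $u-V$
and the second at the point $u$ give
\[
\frac ur\,g(u+V)-\de\le\frac ur\,f_r(u)\le\frac ur\,g(u-V)+\de\,.
\]
By \eqref{blocks}, applied at $u\pm V=(1\pm\de+o(1))u$,
\[
\frac{\kappa_s}{1+\de}-\de\le L^-\le L^+\le\frac{\kappa_s}{1-\de}+\de\,.
\]
Hence $L^-,L^+$ are finite, and
\[
(1-\de)(L^+-\de)\le\kappa_s\le(1+\de)(L^-+\de)\,.
\]
The numbers $L^\pm$ do not depend on $m$, while $\de\to0$ as
$m\to\infty$. Therefore $L^-=L^+=\lim_m\kappa_{mr_0}$, and we call this
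number $\si^2/2$.

For $\la<0$, apply the above to the splittable process $-X$. It has the
same numbers $\kappa_{mr_0}$, and hence the same limit.
\end{proof}

The corollaries follow in the standard way, as in \cite{I}.

\begin{proof}[Proof of Corollary \ref{mdp}]
We use this case of the G\"artner--Ellis theorem
\cite[Theorem~2.3.6]{DZ}: if $a_j\to\infty$ and
$a_j^{-1}\log\Ex\exp(a_j\theta Y_j)\to\theta^2/2$ for every
$\theta\in\R$, then $a_j^{-1}\log\mathbb P(Y_j\ge1)\to-1/2$. Given
$r_j,x_j\to\infty$ with $(x_j\log r_j)^2/r_j\to0$, take $a_j=x_j^2$ and
$Y_j=I_{r_j}/(x_j\si\sqrt{r_j})$. The hypothesis is trivial for
$\theta=0$. For $\theta\ne0$ it is Theorem \ref{main} with $r=r_j$ and
$\la=\theta x_j/(\si\sqrt{r_j})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{clt}]
Taking $\la=\theta/\sqrt r$ in Theorem \ref{main}, we get
\[
\Ex\exp(\theta I_r/\sqrt r)\to\exp(\si^2\theta^2/2)
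\quad\text{for every }\theta\in\R\,.
\]
Pointwise convergence of moment generating functions to that of
$N(0,\si^2)$ implies convergence in distribution \cite[Sect.~30]{Bi}.
\end{proof}

\section{Supplement: the logarithm is needed}\label{sect4}

\begin{proposition}\label{sharp}
For every $\gamma>0$ there is a splittable process such that
\[
\frac1{r\la^2}\log\Ex\exp\la I_r\to\infty
\qquad\text{as } r\to\infty,\ \la\to0,\ \la\log r\ge\gamma\,.
\]
\end{proposition}

\begin{proof}
It is enough to treat $\gamma=2$ and then multiply the process by
$2/\gamma$. Let $\Pi$ be a Poisson point process of rate $1$ on $\R$,
and $\ell_t$ the length of the gap of $\Pi$ that contains $t$ (with
$\ell_t=0$ for $t\in\Pi$). Put
\[
X_t=\log(1+\ell_t)-\mu\,,\qquad\mu=\Ex\log(1+\ell_0)\,.
\]
This process is stationary and centered. Also, $I_r$ is continuous in
$r$, so the measurability condition of \cite{I} holds.

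Let $A$ be the distance from $0$ to the nearest point of $\Pi$ on its
left, and $B$ the distance from $1$ to the nearest point on its right.
Both are standard exponential, and $\ell_t\le1+A+B$ on $[0,1]$. Hence
$\Ex\exp|I_1|\le\E^\mu\,\Ex(2+A+B)<\infty$, which gives Definition
\ref{def}(a).

Build $X^-,X^+$ from independent copies $\Pi^-,\Pi^+$ of $\Pi$. Build
$X^0$ from the Poisson process that agrees with $\Pi^-$ on
$(-\infty,0)$ and with $\Pi^+$ on $(0,\infty)$. Let $(-A^\pm,B^\pm)$ be
the gap of $\Pi^\pm$ around $0$; the four variables $A^\pm,B^\pm$ are
independent and standard exponential. On the negative half-line, $X^-$
and $X^0$ differ only on $(-A^-,0)$, and there by
\[
\bigl|\log(1+A^-+B^-)-\log(1+A^-+B^+)\bigr|\le\frac{B^-+B^+}{A^-}\,.
\]
Thus $\int_{-\infty}^0|X^-_t-X^0_t|\,\D t\le B^-+B^+$. Likewise,
$\int_0^\infty|X^+_t-X^0_t|\,\D t\le A^-+A^+$. Since $(8/7)^4<2$,
Definition \ref{def}(b) holds with $c=1/8$.

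With probability $\E^{-r}$ the interval $[0,r]$ contains no point of
$\Pi$, and then $I_r\ge r(\log r-\mu)$. So, for $r>1$ and
$\la\log r\ge2$,
\[
\frac1{r\la^2}\log\Ex\exp\la I_r\ge\frac{\la\log r-\la\mu-1}{\la^2}
\ge\frac{1-\la\mu}{\la^2}\,,
\]
which tends to infinity as $\la\to0$.
\end{proof}

\end{document}
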